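# Simple peeling of planar maps beyond criticality, with application to percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budd and Curien proved that critical bipartite Boltzmann maps with a long simple boundary converge locally to a map of the half-plane. We show that a local limit exists for every admissible weight sequence, with no assumption of criticality, parity or regularity. The limit is not always half-planar. We give a necessary and sufficient condition for this, and when it fails an infinite inner face appears. We then classify the Markovian maps of the half-plane with given weights and compute their site, bond and face percolation thresholds. In the dense regime all three equal 1, which answers a question of Budd and Curien.

## 1 Introduction

Random planar maps are often studied by uncovering them one face at a time. This peeling procedure goes back to Watabiki [Wat95] and comes in two versions: the *simple* peeling of Angel [Ang03], in which the unexplored region keeps a simple boundary, and the *lazy* peeling of Budd [Bud16]. Budd and Curien [BC19] analysed the first by comparing it with the second. For bipartite maps, they obtained the local limit of large simple boundaries when the weights are critical, and its percolation thresholds when they are moreover dilute. Here we encode a simple peeling step directly by a lattice path, and remove these hypotheses.

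**Background on Boltzmann maps.** Maps are planar and rooted, with loops and multiple edges allowed. Let $\mathbf q=(q_k)_{k\ge1}$ be non-negative, with $q_k>0$ for some $k\ge3$. The weight $w_{\mathbf q}$ of a map is the product of $q_{\deg f}$ over its inner faces. Odd degrees are allowed, so our $q_{2k}$ is the $q_k$ of [BC19]. Put $d=2$ if all odd weights vanish, and $d=1$ otherwise.

A map is *$\partial$-simple* if the contour of its root face visits no vertex twice. This includes the *edge map*, made of one edge and two vertices. Let $W_n$ and $\hat W_n$ be the total weights of all maps and of $\partial$-simple maps of perimeter $n$, with $W_0=\hat W_0=1$. We always assume that $\mathbf q$ is *admissible*, meaning that every $W_n$ is finite. For $n\in d\mathbb N$, let $\hat{\mathbb P}_n$ be the law proportional to $w_{\mathbf q}$ on $\partial$-simple maps of perimeter $n$. Set
$$\gamma=\limsup_n W_n^{1/n},\qquad W(y)=\sum_{n\ge0}W_ny^{-n-1},\qquad Q(y)=\sum_{k\ge1}q_ky^{k-1},$$
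and let $R$ be the radius of convergence of $Q$. By [Bud16] (see Section 3.2),
$$\nu(k-2)=q_k\gamma^{k-2}\quad(k\ge1),\qquad \nu(-n-2)=2W_n\gamma^{-n-2}\quad(n\ge0)\tag{1}$$
is a probability measure, that is, $Q(\gamma)+2W(\gamma)=\gamma$. The $\nu$-walk either oscillates, and $\mathbf q$ is called *critical*, or drifts to $-\infty$, and $\mathbf q$ is called *subcritical*.

**Local limits for arbitrary weights.** The limit is governed by the concave function
$$\Phi(y)=y-Q(y)-W(y)\in[-\infty,\infty),\qquad y\ge\gamma .$$

**Theorem 1 (Local limit of large simple boundaries).** *Let $\mathbf q$ be any admissible weight sequence. Then $\Phi$ has a unique maximizer $y_*$, and with $u_*=\Phi(y_*)$ we have, as $n\to\infty$ in $d\mathbb N$,*
$$\frac{\hat W_{n+d}}{\hat W_n}\longrightarrow u_*^{-d},\qquad \hat{\mathbb P}_n\longrightarrow\hat{\mathbb P}_\infty\quad\text{weakly for the local topology.}$$
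*Let $\delta$ be the $\hat{\mathbb P}_\infty$-probability that the root edge is incident to an infinite inner face.*

1. *If $\mathbf q$ is critical, then $y_*=\gamma$ and $\delta=0$.*
2. *If $\mathbf q$ is subcritical and $R>\gamma$, then $y_*>\gamma$ and, with $\Phi'$ the left derivative,*
$$\delta=\Phi'(y_*)\Big(1-\frac{W(y_*)}{u_*}\Big).$$
3. *If $\mathbf q$ is subcritical and $R=\gamma$, then*
$$\delta=\lim_{y\downarrow\gamma}\frac{(W(\gamma)-W(y))^2}{W(\gamma)(y-\gamma)}>0.$$

*If $\delta=0$, the limit is almost surely a map of the half-plane. If $\delta>0$, it almost surely has two ends and exactly one infinite inner face.*

A *map of the half-plane* is here locally finite and one-ended, with a bi-infinite simple boundary and finite inner faces. Thus the limit is half-planar if and only if $\mathbf q$ is critical or $\Phi'$ vanishes somewhere in $(\gamma,R]$. This always holds for bounded face degrees. It fails for $q_{2k}=9^{-k}k^{-3}$ (Remark 11).

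The bipartite case of item 1 is [BC19, Theorem 1]. The half-planar limits in item 2 are analogues of the tree-like triangulations of Angel and Ray [AR15]. An infinite face also appears in Stufler's limits of weighted dissections [Stu20], which have no inner vertices and can be encoded by trees.

**Markovian maps and their percolation thresholds.** A simple peeling step removes a finite piece $t$ and changes the boundary length by an integer $\Delta(t)$. Call a random map of the half-plane *$u$-Markovian* if, for every peeling algorithm, these pieces are i.i.d. with law
$$p_u(t)=w_{\mathbf q}(t)\,u^{-\Delta(t)}.$$
This is the spatial Markov property of [BC19], with the boundary parameter left free.

**Theorem 2 (Classification).** *A $u$-Markovian map exists exactly in the following two cases, and is then unique in law.*

* *(a) $u=u_*$ and $\delta=0$. Its law is $\hat{\mathbb P}_\infty$, and we put $y=y_*$.*
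* *(b) $u=W(y)$, where $y>\gamma$ solves $Q(y)+2W(y)=y$. There is at most one such $y$, and none if $\mathbf q$ is critical.*

For triangulations, compare [AR15], whose hyperbolic maps correspond to (b). The equation in (b) also governs the hyperbolic bipartite maps of the whole plane [BL22].

**Theorem 3 (Percolation thresholds).** *Consider a $u$-Markovian map. Put $\mathsf g=\infty$ in case (a) with $\mathbf q$ subcritical, and $\mathsf g=-W'(y)\in(0,\infty]$ otherwise. If $\mathsf g<\infty$, then almost surely*
$$p_{c,\rm site}=1-\frac{u^2}{\mathsf g},\qquad p_{c,\rm bond}=\frac{\mathsf g}{1+\mathsf g},\qquad p_{c,\rm face}=\frac{1+\mathsf g}{Q'(y)},$$
*and there is no infinite cluster at the threshold. If $\mathsf g=\infty$, all three thresholds equal $1$.*

For critical weights, $\mathsf g$ is the mean gulp of [BC19], equal to $1/2$ for quadrangulations. When it is finite, $Q'(\gamma)=2\mathsf g+1$, and the bipartite case is [BC19, Theorem 2]. When it is infinite, we are in the dense phase, where [BC19, Section 6] asks whether a non-trivial phase transition exists. The site threshold of Markovian triangulations was found by Ray [Ray14].

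## 2 Peeling steps as lattice paths

A dangling edge drawn inside a face lowers its apparent degree by 2, and a loop around a face of degree 1 lowers it by 1. So we can build, with positive weight, a quadrangle if $d=2$, and a triangle and a monogon if $d=1$. Gluing these shows that $\hat W_n>0$ exactly when $d$ divides $n$. All limits are taken along the appropriate residue class.

### 2.1 Simple components

A *path* starts at $0$ and has integer steps $\ge-1$. Each step $j-1\ge0$ is labelled by a $\partial$-simple map of perimeter $j$, and the weight of the path is the product of the weights of its labels. Counting the displacement with a variable $u$, one step has generating function
$$X(u)=\sum_{j\ge0}\hat W_ju^{j-1}.$$
Let $A_i(u)$ be the generating function of non-negative paths with $i$ steps.

Cut a map of perimeter $N$ at the pinch points of its boundary, and group the $N$ sides of the contour according to their simple component. This identifies maps with non-crossing partitions of $\{1,\dots,N\}$ carrying a $\partial$-simple map on each block. It is the classical relation between moments and free cumulants, see [BGF20].

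Record a step $|B|-1$ at the first side of each block $B$, and a step $-1$ at every other side. This gives a bijection with non-negative paths returning to $0$ in $N$ steps. The height counts the unvisited sides of the components already met, and a step $-1$ visits the most recently met component that has a side left. In particular $A_N(0)=W_N$, and decomposing at the first step gives
$$X(W(y))=y\qquad(y\ge\gamma).\tag{2}$$

**Lemma 4.** *The $\partial$-simple maps of perimeter $n+1$ whose root edge is incident to an inner face $f$ of degree $k$ are in bijection with the non-negative paths from $0$ to $n$ in $k-1$ steps. The weight of the map is $q_k$ times that of the path. Consequently*
$$X(u)=u^{-1}+u+\sum_{k\ge1}q_kA_{k-1}(u).\tag{3}$$

**Proof.** Delete the root edge. The new contour consists of the $k-1$ other sides of $f$, followed by the $n$ other boundary edges. The maps obtained are exactly those whose last $n$ sides form a self-avoiding path.

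A stretch of the contour returns to its starting vertex if and only if it is a union of blocks. So the condition says that no block lies within the last $n$ sides, that is, the last $n$ steps equal $-1$. Dropping these steps gives the bijection. The term $u$ in (3) accounts for the edge map. ∎

### 2.2 Transitions

To *peel* a boundary edge $e$ of a map of the half-plane, delete it and keep the unique infinite simple component as the new unexplored map. The *transition* $t$ is the piece removed: the edge $e$, its inner face $f$, and the finite components. A *peeling algorithm* chooses each edge as a function of the previous transitions.

The *exposure* $\mathcal E$ is the number of sides of $f$ on the infinite component. The *gulps* $\mathcal G_l,\mathcal G_r$ are the numbers of boundary edges lost to the left and right of $e$. Thus $\Delta=\mathcal E-1-\mathcal G_l-\mathcal G_r$. A vertex is *swallowed* when it leaves the unexplored map. The right endpoint of $e$ is swallowed exactly when $\mathcal G_r>0$.

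The piece $t$ can also be glued to a finite $\partial$-simple map of large perimeter. For large $n$,
$$\hat{\mathbb P}_n(t\text{ occurs at the root edge})=w_{\mathbf q}(t)\,\hat W_{n+\Delta(t)}/\hat W_n,\tag{4}$$
and on this event the remaining map has law $\hat{\mathbb P}_{n+\Delta(t)}$. Any finitely many of these events are disjoint for large $n$.

In Lemma 4, specifying $t$ means specifying the whole path except the step that opens the large component. Transitions therefore correspond to pairs made of a non-negative path $S$ with $i$ steps and an arbitrary path $S'$ with $l$ steps. We have $\deg f=i+l+2$ and
$$\mathcal G_l=S_i,\qquad \mathcal G_r=S'_l-\min_{j\le l}S'_j,\qquad \mathcal E=1-\min_{j\le l}S'_j,\qquad \Delta=-S_i-S'_l.\tag{5}$$
It follows that
$$\sum_tp_u(t)s^{\mathcal G_l(t)}=\Pi(us,X(u)),\qquad\text{where}\quad \Pi(u,y)=\sum_{k\ge2}q_k\sum_{i=0}^{k-2}A_i(u)\,y^{k-2-i}.\tag{6}$$

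If $y=X(u)<\infty$, consider the random walk with step law $\mu_u(j-1)=\hat W_ju^{j-1}/y$, and let $\tau$ be its hitting time of $-1$. Then
$$\mathbb P(\tau=j+1)=W_j\,u^{-1}y^{-j-1}.\tag{7}$$
The transitions with given $(i,l)$ have $p_u$-mass $q_{i+l+2}\,y^{i+l}\,\mathbb P(\tau>i)$, and among them $S'$ is a $\mu_u$-walk.

## 3 Counting maps with a long simple boundary

### 3.1 Diagonals

From now on $u_*$ denotes the radius of convergence of $\sum\hat W_nu^n$. It is identified with $\max\Phi$ in Proposition 8.

**Proposition 5.** *We have $0<u_*<\infty$ and $\hat W_{n+d}/\hat W_n\to u_*^{-d}$. Moreover, as $L\to\infty$,*
$$\limsup_{n\to\infty}\sum_{j=L}^{n-L}\frac{\hat W_j\hat W_{n-j}}{\hat W_n}=O(L^{-1/2}).\tag{8}$$

**Proof.** Say that a polygon with $m+2$ sides has *size* $m$. Put $n=m+2$ and $c_m=\hat W_{m+2}/\hat W_2$. A diagonal of the boundary polygon is *present* if some edge of the map joins its endpoints. Present diagonals do not cross. We claim that if $r$ non-crossing diagonals cut the polygon into pieces of sizes $m_0,\dots,m_r$, then
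$$\hat{\mathbb P}_n(\text{they are all present})=c_{m_0}\cdots c_{m_r}/c_m.\tag{9}$$
Indeed, the two extreme edges joining a given pair of boundary vertices enclose an arbitrary $\partial$-simple map of perimeter 2, possibly the edge map. So each diagonal contributes $\hat W_2$. For the same reason, a piece with $j$ prescribed sides having no parallel edge contributes $\hat W_{m_i+2}/\hat W_2^j$. Multiplying gives (9).

In particular $c_{m+m'}\ge c_mc_{m'}$. Fekete's lemma gives $c_m^{1/m}\to1/u_*>0$, and this limit is at most $\gamma$.

*The ratio limit.* As in Kesten's work on self-avoiding walks [Kes63], we show that the ratios are almost monotone. Let $\rho_m=c_{m-d}/c_m$, and let $N$ count the present diagonals that cut off a piece of size $d$. For large $m$, (9) gives
$$\mathbb E N=nc_d\rho_m,\qquad \mathbb E N^2\le\mathbb E N+n^2c_d^2\rho_m\rho_{m-d}.$$
Since $(\mathbb EN)^2\le\mathbb EN^2$, we get $\rho_m\le\rho_{m-d}+1/(nc_d)$.

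Fix $\lambda>1$ and put $\varepsilon=(\lambda-1)/c_d$. Then $\rho_j\le\rho_m+\varepsilon$ for $m<j\le\lambda m$, and $\rho_j\ge\rho_m-\varepsilon$ for $m/\lambda<j\le m$. Over either range, the geometric mean of the $\rho_j$ tends to $u_*^d$. Letting $\lambda\downarrow1$ gives $\rho_m\to u_*^d$.

*The bound (8).* For $r=2,3$, let $\sigma_r(m)$ be the sum of $c_{m_1}\cdots c_{m_r}/c_m$ over $m_1+\dots+m_r=m$ with all $m_i\ge L$. Let $N_L\le n$ count the present diagonals having size at least $L$ on both sides. Then $\mathbb EN_L=n\sigma_2(m)/2$.

Two such diagonals cut the polygon into three pieces, and given sizes can be placed in at most $n^2$ ways. Each diagonal has at most $2L^2$ partners for which the middle size is less than $L$. Hence $\mathbb EN_L^2\le n^2\sigma_3(m)+(2L^2+1)n$, and so
$$\limsup_m\sigma_2(m)^2\le4\limsup_m\sigma_3(m).$$

Now count the quadrangles formed by a boundary edge and three present diagonals, each cutting off size at least $L$. By (9), their mean number is $nc_2\sigma_3(m-2)c_{m-2}/c_m$.

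To bound their number, complete the present diagonals to a triangulation of the polygon. Its dual tree has $m$ vertices. Each quadrangle contains a triangle whose three branches have at least $L$ vertices each, and a triangle lies in at most three quadrangles. There are at most $m/L$ such triangles. Indeed, after rooting the tree, they are branch points of the subtree of vertices with at least $L$ descendants (themselves included), and this subtree has at most $m/L$ leaves. Therefore $\limsup\sigma_3\le3/(c_2u_*^2L)$, and (8) follows. ∎

### 3.2 The growth constant

By (8) and Fatou's lemma, $y_*:=X(u_*)$ is finite. The probabilities (4) converge to $p_{u_*}(t)$, so
$$\delta:=1-\sum_tp_{u_*}(t)=1-\Pi(u_*,y_*)\ge0.$$
In particular $Q(y_*)<\infty$. We take these as the definitions of $y_*$ and $\delta$, and show that they agree with Theorem 1.

We use the following result of [Bud16, Section 3]. Let $W^\bullet_n$ be the weight of maps with a marked vertex, and suppose $W_2^\bullet<\infty$. Then there are $c_+>0$ and $r\in(-1,1]$ such that:

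* formula (1), with $c_+$ in place of $\gamma$, defines a probability measure $\nu$;
* $h(n)=W_n^\bullet c_+^{-n}$ has generating function $((1-s)(1+rs))^{-1/2}$;
* $h$, extended by zero to $\mathbb Z_{<0}$, is $\nu$-harmonic on $\mathbb Z_{>0}$.

Admissibility implies $W_2^\bullet<\infty$ (compare [BCM19, Kor21]). Indeed, by Euler's formula, the weights $q^t_k=t^{k/2-1}q_k$ with $t<1$ multiply the weight of a map with perimeter 2 and $v$ vertices by $t^{v-2}$. The result therefore applies to $\mathbf q^t$, and gives $W_2^\bullet(\mathbf q^t)\le c_+(\mathbf q^t)^2\le(q_k^t)^{-2/(k-2)}$ for any $k\ge3$ with $q_k>0$. Now let $t\uparrow1$.

**Lemma 6.** *We have $c_+=\gamma$. The limit $\kappa=\lim_{y\downarrow\gamma}(W(\gamma)-W(y))/\sqrt{y-\gamma}$ exists, is finite, and vanishes exactly when $\mathbf q$ is critical.*

**Proof.** Let $T$ and $H$ be the first strict descending ladder time and depth of the $\nu$-walk. By optional stopping, $h$ is the renewal mass function of $H$. Hence
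$$\sum_{j\ge0}\mathbb P(H>j)s^j=\sqrt{\frac{1+rs}{1-s}}=\sum_{i\ge0}v_iD_i(s),\qquad D_i(s)=\sum_{j\ge0}\nu\big((-\infty,-i-j)\big)s^j,$$
where $v_i$ is the mean number of visits to $i$ before time $T$. The $v_i$ are bounded, and $\sum v_i=\mathbb ET$ is finite exactly when the walk drifts to $-\infty$ [Fel71, XII.2]. The singularity at $s=1$ shows that $\nu(-n)$ does not decay exponentially, so $c_+=\gamma$.

We have $D_0-i\le D_i\le D_0$. If $D_0(1)=\infty$, this gives $\sqrt{1-s}\,D_0(s)\to\sqrt{1+r}/\mathbb ET$. If $D_0(1)<\infty$, it forces $\mathbb ET=\infty$, and the same limit holds. We conclude using
$$(1-s)D_0(s)=\nu(-1)(1-s)+\tfrac2\gamma\big(W(\gamma)-sW(\gamma/s)\big).\qquad∎$$

**Lemma 7.** *Let $F(u,y)=u^2-(y-Q(y))u+1-\Pi(0,y)$. If $0<u\le u_*$, $y\ge\gamma$ and $Q(y)<\infty$, then*
$$u\,(X(u)-y)\,(1-\Pi(u,y))=F(u,y)=(u-W(y))(u-\Phi(y)).\tag{10}$$

**Proof.** For $y\le y_*$ we have $\Pi(u,y)\le1$. For $y>y_*$ it is finite because $A_i(u)\le y_*^i$. Appending a step to a path gives $X(u)A_i(u)=A_{i+1}(u)+A_i(0)/u$. Telescoping in $i$ and using (3),
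$$(X(u)-y)\Pi(u,y)=X(u)-u^{-1}-u-Q(y)+u^{-1}\Pi(0,y).$$
This is the first equality. By (2), $W(y)$ is then a root of $F(\cdot,y)$, and the two roots sum to $y-Q(y)$. ∎

Put $u_0=W(\gamma)\le u_*$. By (7), $W(X(u))<\infty$ for $u\le u_*$, so $X(u)\ge\gamma=X(u_0)$. Being strictly convex, $X$ decreases on $(0,u_0]$, where it is the inverse of $W$, and increases on $[u_0,u_*]$.

**Proposition 8.** *The point $y_*$ is the unique maximizer of $\Phi$, and $\Phi(y_*)=u_*$. The numbers $y_*$ and $\delta$ satisfy items 1–3 of Theorem 1.*

**Proof.** For $u\in(u_0,u_*]$, taking $y=X(u)$ in (10) gives $\Phi(X(u))=u$. This also holds at $u_0$, because $\nu$ has mass 1. So $\Phi$ increases strictly on $[\gamma,y_*]$ and $\Phi(y_*)=u_*$. Taking $y=y_*$ in (10),
$$\delta=\lim_{u\uparrow u_*}\frac{(u-W(y_*))(u-u_*)}{u(X(u)-y_*)}=\begin{cases}\Phi'(y_*)\,(1-W(y_*)/u_*)&\text{if }y_*>\gamma,\\ \kappa^2/u_0&\text{if }y_*=\gamma.\end{cases}\tag{11}$$

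Suppose $R>y_*$. Then $F$ is analytic near $(u_*,y_*)$, and (10) gives $\partial_yF(u_*,y_*)=-u_*\delta$. Moreover $F(u,X(u))=0$ for $u$ slightly below $u_*$. If $\delta>0$, the implicit function theorem would continue $X$ analytically through $u_*$, contradicting Pringsheim's theorem. Hence
$$R>y_*\quad\Longrightarrow\quad\delta=0.\tag{12}$$
So if $y>y_*$ and $Q(y)<\infty$, then $\Pi(u_*,y)>\Pi(u_*,y_*)=1$, and (10) gives $\Phi(y)<u_*$. This proves the first assertion.

If $y_*>\gamma$, then $X$ has an interior minimum at $u_0$, so $\kappa^2=2/X''(u_0)>0$. By Lemma 6, critical weights therefore have $y_*=\gamma$ and $\delta=0$. For subcritical weights, $y_*=\gamma$ implies $\delta>0$ by (11), and then $R=\gamma$ by (12). Conversely, $R=\gamma$ forces $y_*=\gamma$. ∎

## 4 Markovian maps of the half-plane

The next construction follows the method of [AR15] and [BC19, Section 4].

**Lemma 9.** *If $p_u$ has mass 1, there is a unique $u$-Markovian law.*

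**Proof.** The *metric algorithm* selects a boundary vertex of the unexplored map closest to the origin, peels the edge on its left until that vertex is swallowed, and repeats. Consider any algorithm that follows this rule after a fixed number $N$ of steps, and feed it with i.i.d. transitions of law $p_u$.

Since $p_u(\mathcal G_r>0)>0$, each selected vertex is eventually swallowed. Vertices newly brought to the boundary are strictly farther from the origin than the selected one. So the distance from the origin to the unexplored map tends to infinity, and the pieces glue to a map of the half-plane. Taking $N=0$ proves uniqueness. For existence, it suffices to show that the resulting law does not depend on the algorithm.

Stop when this distance first exceeds $r$. Call the run *good* if every face peeled so far touches a vertex within distance $r$ of the origin. This always holds for $N=0$, and in general has probability tending to 1 as $r\to\infty$. In a good run, the unexplored faces form the infinite dual component of the set of faces touching no such vertex. The explored region is thus the hull of radius $r$, which depends only on the map.

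A given hull $\mathfrak h$ comes from at most one good sequence of transitions, and from exactly one when $N=0$. That sequence has probability $w_{\mathbf q}(\mathfrak h)u^{-\Delta(\mathfrak h)}$, where $\Delta(\mathfrak h)$ is the total change of boundary length. The law of the hull is therefore within total variation $o(1)$ of its law for $N=0$. Let $r\to\infty$. ∎

By uniqueness, this law is invariant under translation of the root, and after a peeling step the unexplored map is an independent copy of it.

**Proof of Theorem 2.** We must determine when $p_u$ has mass 1. For $u>u_*$ its mass is infinite, and for $u=u_*$ it is $1-\delta$. Let $u<u_*$ and $y=X(u)$. The mass is infinite if $Q(y)=\infty$. Otherwise, passing to the limit in the first variable of (10) gives
$$1-\Pi(u,y)=\begin{cases}(W(y)-\Phi(y))/(uX'(u))&\text{if }u<u_0,\\ 2/(uX''(u))&\text{if }u=u_0,\\ (u-W(y))/(uX'(u))&\text{if }u>u_0.\end{cases}$$
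The last two expressions are positive. The first vanishes exactly in case (b).

The function $Q(y)+2W(y)-y$ is strictly convex and vanishes at $\gamma$, so it has at most one other zero $y$. For such a zero, $y/\gamma$ raised to the position of the $\nu$-walk is a positive martingale, which rules out oscillation. The law in (a) is identified with $\hat{\mathbb P}_\infty$ in Section 5.2. ∎

## 5 Large faces and the local limit

### 5.1 The missing mass

Write $\mu=\mu_{u_*}$, let $S$ be the $\mu$-walk with steps $\xi_j$, and put $a_k=q_ky_*^{k-2}$, a summable sequence. By Lemma 4, under $\hat{\mathbb P}_{n+1}$ a non-negative path from $0$ to $n$ with steps $z_1,\dots,z_{k-1}$ has probability
$$a_k\,\mu(z_1)\cdots\mu(z_{k-1})/\mu(n).\tag{13}$$
Given the steps, the labels are independent Boltzmann maps.

Proposition 5 gives $(\hat W*\hat W)_n\le C\hat W_n$, and hence a similar bound for each convolution power. By (8), for fixed $k$, paths with two steps larger than $L$ then have asymptotic probability $O(L^{-1/2})$. Consequently
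$$\hat{\mathbb P}_n(\deg f=k)\longrightarrow p_{u_*}(\deg f=k).$$
We may thus choose $k_n\to\infty$ so slowly that the event $\mathcal L=\{\deg f>k_n\}$ has probability tending to $\delta$.

**Lemma 10.** *Suppose $\delta>0$. Conditionally on $\mathcal L$, any fixed number of final steps of the path converge in law to independent variables of law $\mu$.*

**Proof.** For $J>b\ge0$, put
$$Z_b^J(m)=\sum_{k>J}a_k\,\mathbb P(S_{k-1-b}=m,\ \tau>k-1-b).$$
By (13), for large $n$, the probability that $\deg f>J$ and the last steps are $z_1,\dots,z_b$ is
$$\mu(z_1)\cdots\mu(z_b)\,Z_b^J(n-z_1-\dots-z_b)/\mu(n).\tag{14}$$
Appending $b$ steps $-1$ and using Lemma 4 shows that
$$Z_b^J(m)\le\mu(-1)^{-b}\mu(m-b)\qquad(m\ge b).\tag{15}$$
So every subsequence has a further subsequence along which all the limits
$$\eta_b(s)=\lim_{J\to\infty}\lim_{n}Z_b^J(n-s)/\mu(n),\qquad s\in b+d\mathbb Z,$$
exist, the outer limit being monotone. They satisfy $0\le\eta_b\le\mu(-1)^{-b}$ and $\eta_0\equiv\delta$. We show that $\eta_b\equiv\delta$ for all $b$.

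Consider the identity $Z_b^J(n-s)=\sum_{m\ge0}Z_{b+1}^J(m)\mu(n-s-m)$, divided by $\mu(n)$. The terms $m\le L$ contribute asymptotically at most $\sum_{k>J}a_k$. The terms $L<m<n-s-L$ contribute $O(L^{-1/2})$, uniformly in $J$, by (8) and (15). Letting $n$, $J$ and $L$ tend to infinity in this order gives
$$\eta_b(s)=\mathbb E\,\eta_{b+1}(s+\xi_1).\tag{16}$$

Put $\phi=\mathbf 1_{\{-1\}}/\mu(-1)-\mathbf 1_{\{d-1\}}/\mu(d-1)$. By (16) and symmetry,
$$\begin{aligned}0&\le\mathbb E\Big[\Big(\sum_{j\le r}\phi(\xi_j)\Big)^2\eta_{b+r}(s+S_r)\Big]\\&=r\,\mathbb E\big[\phi(\xi_1)^2\eta_{b+1}(s+S_1)\big]+r(r-1)\,\mathbb E\big[\phi(\xi_1)\phi(\xi_2)\eta_{b+2}(s+S_2)\big].\end{aligned}$$
As $r$ is arbitrary, the last expectation is non-negative. That is,
$$\eta_{b+2}(s-2)-2\eta_{b+2}(s-2+d)+\eta_{b+2}(s-2+2d)\ge0.$$
A bounded convex function on a coset of $d\mathbb Z$ is constant. By (16), every $\eta_b$ is then equal to $\delta$.

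Finally, the events $\mathcal L$ and $\{\deg f>J\}$ differ by a probability that vanishes as $n\to\infty$ and then $J\to\infty$. The lemma follows from (14). ∎

### 5.2 Convergence

**Proof of Theorem 1.** By Propositions 5 and 8, it remains to prove the local convergence and describe the limit. By (4), for any algorithm, a given sequence of transitions $t_1,\dots,t_j$ has limiting probability $\prod_i p_{u_*}(t_i)$.

*Suppose $\delta=0$.* With the metric algorithm, each ball is determined after an almost surely finite number of transitions. Hence $\hat{\mathbb P}_n$ converges to the $u_*$-Markovian law of Lemma 9.

*Suppose $\delta>0$.* We first work conditionally on $\mathcal L$. After deleting the root edge, the remaining boundary edges run through a chain of simple components. Write the map as
$$D_0,B_1,D_1,\dots,B_N,D_N.$$
Here $D_j$ is the map, possibly a single vertex, that hangs into $f$ from the $j$-th junction of the chain, the two ends included. The *bead* $B_j$ is the $j$-th component of the chain, together with whatever hangs from its other vertices.

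A component contains a boundary edge exactly when, from its opening step on, the path stays strictly above the height it had before that step. So the pairs $(B_j,D_j)$, read from the end, are the successive strict ascending ladder excursions of the walk formed by the steps in reverse order.

The mean of $\mu$ is $u_*X'(u_*)/y_*$. It is positive if $y_*>\gamma$. If $y_*=\gamma$ it is zero, since $\kappa>0$ forces $W'(\gamma)=-\infty$. In both cases the $\mu$-walk has infinitely many ascending ladder times. By Lemma 10, $N\to\infty$ in probability, and any fixed number of final pairs converge to i.i.d. finite pairs.

Permuting the $B_j$ among themselves, or the $D_j$ among themselves, preserves the weight, the perimeter and $\deg f$. Hence the two members of a limiting pair are independent, and the convergence holds jointly at both ends of the chain.

Crossing a bead takes at least one edge, so a ball of given radius around the root involves boundedly many beads. Conditionally on $\mathcal L$, the map thus converges locally to a *necklace* $\mathfrak N$: the root edge, extended on both sides by infinite alternating chains of independent copies of $D$ and $B$. It has two ends, a simple boundary, and one infinite inner face.

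Now fix any algorithm. At each step, perform the transition $t$ with probability $p_{u_*}(t)$, or stop with probability $\delta$. On stopping, fill the unexplored region with an independent copy of $\mathfrak N$, rooted at the edge to be peeled. Let $\hat{\mathbb P}_\infty$ be the law of the result.

Under $\hat{\mathbb P}_n$, the scenario "$t_1,\dots,t_j$, then $\mathcal L$" has limiting probability $\delta\prod_ip_{u_*}(t_i)$. Given this scenario, the map converges to the corresponding gluing. Finitely many scenarios are disjoint for large $n$, and the limiting probabilities of all scenarios sum to 1. Therefore $\hat{\mathbb P}_n\to\hat{\mathbb P}_\infty$. The root edge lies on the infinite inner face exactly when we stop at once, which has probability $\delta$. ∎

**Remark 11.** Take $q_{2k}=9^{-k}k^{-3}$ and no odd faces. Bipartite weights are admissible when $Z=1+\sum_k\binom{2k-1}kq_{2k}Z^k$ has a positive solution [MM07]. Here there is one in $(1,2)$, since the right side is at most $1+\zeta(3)/2$ at $Z=2$. As $R=3$, we get $1-\delta=\Pi(u_*,y_*)\le Q'(y_*)\le Q'(3)<1/4$.

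## 6 Percolation

Throughout this section the map is $u$-Markovian. In both cases of Theorem 2 we have $y=X(u)$ and $u=\Phi(y)$.

### 6.1 The gulp and the mean exposure

For dilute bipartite weights, the two means below were found in [BC19] by comparing percolation thresholds. The path encoding gives them directly.

**Proposition 12.** *The two gulps have the same law, and for $s\in(0,1)$, extending the right side by continuity where necessary,*
$$\sum_{j\ge0}\mathbb P(\mathcal G_r>j)s^j=\frac{W(y)-us}{s\,(X(us)-y)}.$$
*Moreover $\mathbb P(\mathcal G_r>0)=uW(y)$, $\mathbb E\mathcal G_r=\mathsf g$ and $\mathbb E\mathcal E=Q'(y)$.*

**Proof.** The measure $p_u$ is invariant under reflection, and the formula follows from (6) and (10). As $s\to0$ it tends to $uW(y)$. As $s\to1$ it tends to $-W'(y)$ if $u=W(y)$, and to $\infty$ if $u>W(y)$. The latter occurs exactly in case (a) with $\mathbf q$ subcritical.

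For the $\mu_u$-walk, put $V(l)=\mathbb E[1-\min_{j\le l}S_j]$. This is the mean number of renewals in $[0,l]$ of a renewal process whose gaps are distributed as $\tau$. Decomposing according to the last renewal up to each of the times $0,\dots,m$ gives
$$\sum_{i+l=m}\mathbb P(\tau>i)V(l)=m+1.\tag{17}$$
By (5), $\mathbb E\mathcal E=\sum_k(k-1)q_ky^{k-2}=Q'(y)$. ∎

If $\mathsf g<\infty$, then $Q'(y)\ge1+2\mathsf g$. In the critical case this is an equality, because $\nu$ is centred. In case (b) it follows from convexity. The three thresholds in Theorem 3 are then smaller than 1.

### 6.2 Spanning faces in the dense phase

Face percolation needs a separate argument when the gulp and the exposure both have infinite mean. Label the boundary vertices by $\mathbb Z$. An inner face *spans* $[i,j]$ if it touches the boundary both in $(-\infty,i]$ and in $[j,\infty)$.

**Lemma 13.** *If $\mathbf q$ is critical and $\mathsf g=\infty$, then almost surely every boundary segment is spanned by a face.*

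**Proof.** Fix $a\ge1$, and let $\theta$ be the probability that a given segment of length $a$ is not spanned. For $j\ge0$, let $E_j$ be the following event: peeling the edge $[-j,-j+1]$ gives $\mathcal G_l=0$, $\mathcal G_r\ge j$ and $\mathcal E\ge a$, and the exposed segment is not spanned in the unexplored map.

These events are disjoint. Indeed, if $E_j$ and $E_{j'}$ both occurred with $j'>j$, the face at $[-j',-j'+1]$ would lie in the unexplored map of $E_j$ and would span its exposed segment. The Markov property therefore gives
$$\theta\;\mathbb E[1+\mathcal G_r;\ \mathcal G_l=0,\ \mathcal E\ge a]\le1.$$
It remains to show that this expectation is infinite.

Here $y=\gamma$, and $\mu_u$ is centred because $X'(u)=1/W'(\gamma)=0$. In (5), keep only the transitions with $i=0$ for which $S'$ begins with $a$ steps $-1$. The expectation is then at least
$$\mu_u(-1)^a\sum_{l\ge a}\nu(l)V(l-a)\ \ge\ \mu_u(-1)^a\sum_{l\ge a}\frac{(l-a+1)\,\nu(l)}{\mathbb E[\tau\wedge l]},$$
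where we used (17) and the monotonicity of $V$.

Put $m(l)=\sum_{j\ge1}(j\wedge l)\nu(-j)$. By (1) and (7), $m(l)\ge(2u/\gamma)\,\mathbb E[\tau\wedge l]$. Erickson's theorem [Eri73] states that a $\nu$-walk with infinite absolute first moment drifts to $-\infty$ if and only if $\sum_{l\ge1}l\nu(l)/m(l)<\infty$. Our walk has infinite absolute first moment, since $\mathsf g=\infty$, and it oscillates. So the series diverges, and $\theta=0$. ∎

### 6.3 The thresholds

We use the explorations of Angel and Curien [AC15] for bonds and faces, and that of Richier [Ric15] for sites. Colours are black with probability $p\in(0,1)$, and inner faces are adjacent when they share an edge. Colours are sampled only when needed, so the transitions remain i.i.d.

**Proof of Theorem 3.** Each exploration maintains a segment of $M$ consecutive *marked* vertices or edges on the boundary of the unexplored map $U$. Between rounds, no colour in $U$ is known outside this segment. Let $\epsilon$ be the indicator that the colour revealed in a round is black.

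* **Bond.** Vertices are marked. Reveal the boundary edge just left of the segment. If it is black, mark its left endpoint. Otherwise peel it. As long as $M$ stays positive, its increment is $\epsilon-(1-\epsilon)\mathcal G_r$.
* **Site.** Vertices are marked. Reveal the vertex just left of the segment. If it is black, mark it. Otherwise peel the edge on its left repeatedly, until it is swallowed. As long as $M$ stays positive, its increment is $\epsilon-(1-\epsilon)(\mathcal G^+-1)$, where $\mathcal G^+$ is $\mathcal G_r$ conditioned to be positive.
* **Face.** Edges are marked. Peel the leftmost marked edge, and mark the exposed edges if the face is black. Then $M$ becomes $(M-1-\mathcal G_r)_++\epsilon\mathcal E$. Stop if $M=0$.

In the first two explorations, if all marked vertices are swallowed, we *restart* by marking the right endpoint of the exposed segment. By Proposition 12, the three underlying random walks have respective drifts
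$$p-(1-p)\mathsf g,\qquad 1-(1-p)\frac{\mathsf g}{uW(y)},\qquad pQ'(y)-1-\mathsf g.\tag{18}$$
For now we exclude face percolation with $\mathsf g=Q'(y)=\infty$.

*Positive drift.* With probability tending to 1 as the initial segment grows, $M$ stays positive forever without a restart. Infinitely many black elements are then found, each joined to the initial segment by a black path. By local finiteness, some black cluster is infinite. Hence an infinite cluster exists almost surely.

*Non-positive drift.* Start with $M=1$. The following property is preserved: every infinite black self-avoiding path from the initial segment has a terminal part that lies in $U$ and starts at a marked vertex, or enters through a marked edge. For bonds and sites, this holds because a black path cannot use a peeled edge, and a swallowed marked vertex can reach the new $U$ only through the right endpoint of the exposed segment. For faces, it holds because the removed piece is adjacent to the new $U$ only through the peeled face.

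The bond and site explorations restart infinitely often. In the site case, each restart vertex is white with probability $1-p$. In the bond case there is, after each restart, a fixed positive probability that the next round swallows the marked vertex and that all its edges in $U$ are white. In the face case, the event $M-1-\mathcal G_r\le0$ recurs until the exploration stops, and each time the face is white with probability $1-p$.

In each model such a blocking event eventually occurs, and it excludes an infinite black path from the initial segment. On a connected, locally finite graph, if infinite clusters have positive probability, then any given site belongs to one with positive probability. So there is almost surely no infinite cluster.

If $\mathsf g<\infty$, then $W(y)=u$, and the zeros of (18) are the announced thresholds, with $p_{c,\rm face}=0$ if $Q'(y)=\infty$. Monotonicity in $p$ makes them the thresholds of almost every map. If $\mathsf g=\infty$, the drifts equal $-\infty$ for every $p<1$.

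Finally, consider face percolation with $\mathsf g=Q'(y)=\infty$. In case (a) with subcritical weights, $\Phi'(y)=0$ gives $Q'(y)<\infty$, and in case (b) we have $\mathsf g<\infty$. So $\mathbf q$ is critical. Since faces are finite, Lemma 13 provides infinitely many faces spanning the root edge. Every infinite self-avoiding path of faces starting at the root edge visits all of them, and almost surely one of them is white. Thus $p_{c,\rm face}=1$. ∎
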